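# Exotic disks that survive stabilization of either sign: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Mallick and Taniguchi constructed a strongly invertible ℤ-slice knot whose symmetric pairs of slice disks all stay non-isotopic after stabilization by $n\mathbb{CP}^2$ or $n\mathbb{RP}^2$, for $n$ of either sign. Their proof uses filtered singular instanton homology for one sign and involutive Heegaard Floer homology for the other. We prove the theorem for an explicit knot, with no Floer homology. The only gauge theory used is the Seiberg–Witten wall-crossing formula. We also give a short proof of their instanton criterion for Whitehead doubles.

## 1. Introduction

We work in the smooth category, and diffeomorphisms preserve the ambient orientation.

Let $\tau$ be a strong inversion of a knot in $S^3$, and let $\hat\tau$ be its standard extension over $B^4$. If $D$ is a slice disk for the knot, then $D$ and $\hat\tau D$ form a *symmetric pair*. A *ℤ-disk* is a slice disk whose complement has fundamental group $\mathbb Z$, and a knot that bounds one is *ℤ-slice*. Two ℤ-disks with the same boundary are topologically isotopic rel boundary [CP]. They are *exotic* if they are not smoothly isotopic rel boundary.

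For $n\in\mathbb Z$, we write $n\mathbb{CP}^2$ and $n\mathbb{RP}^2$ for the sum of $|n|$ standard copies with the sign of $n$. Our main goal is a new proof of the following theorem.

**Theorem A** ([DMT, Theorem 1.2]). *There is a ℤ-slice knot $L$ with a strong inversion $\tau$ such that, for every slice disk $D\subset B^4$ of $L$ and every $n\in\mathbb Z$:*

1. *$D$ and $\hat\tau D$ are not isotopic rel boundary in $B^4\# n\mathbb{CP}^2$;*
2. *$D\# n\mathbb{RP}^2$ and $\hat\tau D\# n\mathbb{RP}^2$ are not isotopic rel boundary in $B^4$.*

*In particular, every symmetric pair of ℤ-disks for $L$ is exotic and survives these stabilizations.*

### Previous results

Exotic disks were found by Hayden [Ha]. Dai, Mallick and Stoffregen [DMS] showed how to distinguish all symmetric pairs at once. Exotic disks for Whitehead doubles appear in [GHKP], [DMT] and [San]. Nahm treated $\mathbb{RP}^2$-stabilization of one sign using Khovanov homology (see [DMT, §1.1]).

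To my knowledge, the only previous proof of Theorem A is the one in [DMT].

- For one sign, it develops an involutive, Chern–Simons-filtered singular instanton theory, proves two connected sum theorems, and computes with a sum $K$ of four trefoils.
- For the other sign, it uses equivariant knot Floer homology, surgery formulas, and the classification of almost $\iota$-complexes.

The resulting knot is $-m\,\mathrm{Wh}_1(K)\#\mathrm{Wh}_2(K)$ for an unspecified large $m$.

### What is new

Our knot is $L=P\#-P$, where $P$ is the Whitehead double of the stevedore knot.

The strong inversion of $P$ has two lifts, $\sigma$ and $\rho$, to the branched double cover $Y$. We form $P\#-P$ with a half turn, which pairs $\sigma$ on either summand with $\rho$ on the other. **The two signs of stabilization then become the same problem.** An isotopy after stabilization of either sign gives the middle step of a chain of equivariant negative definite cobordisms
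$$(S^3,\rho)\preceq (Y,\rho)\preceq (Y,\sigma)\preceq(\Sigma(2,3,7),\mathrm{id}).$$
The outer steps are read off from the Borromean rings, and wall-crossing forbids the composite. Sections 2–5 contain the whole proof.

Two supplements follow, neither of which is needed for Theorem A. Section 6 reproves the instanton criterion [DMT, Theorem 1.1] without any connected sum theorem. Section 7 extends Theorem A to nonstandard stabilizations, which strengthens [DMT, Theorem 1.5]. No lemma or theorem of [DMT] is used.

### Credit for ideas

Equivariant handle attachments, comparison with $\Sigma(2,3,7)$, and the stevedore knot as a source of corks come from Dai, Hedden and Mallick [DHM]. Capping off with a $b^+=1$ manifold comes from Konno, Mallick and Taniguchi [KMT], who build on Baraglia's work on families. Lemma 1 is an elementary instance of their method.

The half turn is Sakuma's antipode operation [Sak], and the two lifts of a strong inversion are studied in [BI]. Passing to branched covers of Whitehead doubles follows [DMT].

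## 2. The obstruction

For a 4-manifold $X$, put $Q(X)=H^2(X;\mathbb Z)/\text{torsion}$.

Let $g_0,g_1$ be diffeomorphisms of integral homology spheres $Y_0,Y_1$. Write
$$(Y_0,g_0)\preceq(Y_1,g_1)$$
if there exist:

- a connected negative definite cobordism $X$ from $Y_0$ to $Y_1$ with $H_1(X;\mathbb Z/2)=0$ (we allow $b_2=0$);
- a diffeomorphism $f$ of $X$ extending $g_0$ and $g_1$;
- a characteristic class $c\in Q(X)$ with $c^2=-b_2(X)$ and $f^*c=-c$.

Stacking cobordisms shows that $\preceq$ is transitive. It depends only on the isotopy classes of $g_0$ and $g_1$.

We use the following classical facts [KM, OT]. Let $Z$ be a closed 4-manifold with $b_1=0$ and $b^+=1$. Fix one of the two components of the positive cone $\{x\in H^2(Z;\mathbb R):x^2>0\}$. A spin$^c$ structure $\mathfrak s$ with $c_1(\mathfrak s)^2=\operatorname{sign}(Z)+8$ has a zero-dimensional moduli space. It therefore has two Seiberg–Witten invariants $SW^\pm(\mathfrak s)\in\mathbb Z/2$, one for each chamber. Each is invariant under diffeomorphisms preserving the chosen component, and
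$$SW^+(\bar{\mathfrak s})=SW^-(\mathfrak s)\quad\text{(conjugation)},\qquad SW^+(\mathfrak s)+SW^-(\mathfrak s)=1\quad\text{(wall-crossing)}.$$

Now suppose that $H_1(Z;\mathbb Z/2)=0$, and let $c\in Q(Z)$ be characteristic with $c^2=\operatorname{sign}(Z)+8$. The number of spin$^c$ structures with $c_1=c$ modulo torsion is $|H_1(Z;\mathbb Z)|$, which is odd. Let $\nu_Z(c)$ be the sum of their invariants $SW^+$. The two formulas give
$$\nu_Z(c)+\nu_Z(-c)=1. \tag{1}$$

Orient $\Sigma(2,3,7)$ as $(-1)$-surgery on the right-handed trefoil.

**Lemma 1.** *There is no $g$ with $(S^3,g)\preceq(\Sigma(2,3,7),\mathrm{id})$.*

*Proof.* We first recall a standard filling of $-\Sigma(2,3,7)$. The manifold $\Sigma(2,3,7)$ has a star-shaped surgery diagram with centre $-1$ and legs $-2,-3,-7$; three blow-downs recover the trefoil. Reverse all signs and apply one negative Rolfsen twist to each leg. This gives centre $-2$ and legs $-2,-\frac32,-\frac76$. So $-\Sigma(2,3,7)$ bounds the $E_{10}$ plumbing $E$ of ten $(-2)$-spheres. This manifold is simply connected, with even form $-E_8\oplus\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

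Suppose that $(X,f,c)$ realizes the relation. Put $Z=B^4\cup X\cup E$. Extend $f$ over $B^4$ by Cerf's theorem and over $E$ by the identity. Then $b^+(Z)=1$ and $H_1(Z;\mathbb Z/2)=0$. The map $f$ fixes a class of positive square in $E$, so it preserves each component of the positive cone.

Extend $c$ by zero over $E$. It remains characteristic because $E$ is even, and
$$c^2=-b_2(X)=\operatorname{sign}(Z)+8.$$
Hence $\nu_Z(c)=\nu_Z(f^*c)=\nu_Z(-c)$, contradicting (1). ∎

To construct cobordisms, let $\Lambda\subset S^3$ be a link with zero pairwise linking numbers, invariant under an involution $g$. For an integer vector $\mathbf n$, let $Y(\mathbf n)$ be the homology sphere obtained by $1/n_j$-surgery on the $j$-th component. Thus $n_j=0$ means no surgery. We require components exchanged by $g$ to have equal entries.

On the boundary torus of an invariant component, $g$ acts as $-1$ if it reverses the component, and as a translation otherwise. So $g$ extends linearly over the surgery tori to an involution of $Y(\mathbf n)$. Any other extension over these solid tori is isotopic to this one.

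**Lemma 2.** *We have $(Y(\mathbf n),g)\preceq(Y(\mathbf n'),g)$ if $\mathbf n'$ is obtained from $\mathbf n$ by lowering by one either*

*(a) the entry of an invariant component whose orientation $g$ reverses, or*

*(b) the entries of two components that $g$ exchanges.*

*Proof.* Let $\mu,\lambda$ be the meridian and longitude of the $j$-th component. The core of its surgery torus has meridian $\mu+n_j\lambda$ and longitude $\lambda$. Attaching a $(-1)$-framed 2-handle along this core changes the filling slope to $\mu+(n_j-1)\lambda$.

In case (a), the resulting cobordism has $H_1=0$ and form $\langle-1\rangle$. On the surgery torus $S^1\times D^2$, the map $g$ is complex conjugation in both coordinates. The same formula defines $f$ on the handle $D^2\times D^2$. It reverses the core disk, so we take $c$ to be a generator.

In case (b), attach a handle together with its image under $g$, and let $f$ exchange the two. The form is $\langle-1\rangle\oplus\langle-1\rangle$, with basis $e,f^*e$. Take $c=e-f^*e$. ∎

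## 3. Whitehead doubles

Let $(K,\tau)$ be strongly invertible, and let $p\in K$ be a fixed point. Choose coordinates $(w,z)\in\mathbb C\times\mathbb R$ near $p$ in which
$$K=\{w=0\},\qquad \tau(w,z)=(\bar w,-z). \tag{2}$$
Let $\delta$ be a small round disk centred at $p$ in the plane $\{w\in\mathbb R\}$. Put $O=\partial\delta$ and $\alpha=K\setminus\operatorname{int}\delta$. Thus $\alpha$ is an arc with both ends on the unknot $O$.

For $i\ge1$, the Whitehead double $\mathrm{Wh}_i(K)$ is obtained by pushing a 0-framed finger of $O$ along $\alpha$ and clasping it to $O$ at the far end with $2i$ crossings. This is a $\tau$-equivariant rational tangle replacement in a neighbourhood of $\alpha$. So $\tau$ is also a strong inversion of $\mathrm{Wh}_i(K)$. The two choices of $p$ give the two equivariant doubles considered in [DMT].

The double cover of $S^3$ branched over $O$ is again $S^3$. It consists of two sheets, each a copy of $S^3$ cut along $\delta$. The preimage of $\alpha$ is the knot $\tilde K=K\#K^r$. The involution $\tau$ has two lifts:

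- $\sigma$ preserves each sheet and acts on it as $\tau$, so it reverses $\tilde K$;
- $\rho$ is $\sigma$ composed with the deck transformation, so it exchanges the sheets.

By the Montesinos trick [Mo], the tangle replacement lifts to surgery on $\tilde K$. This gives the standard description of the branched double cover,
$$\Sigma_2(\mathrm{Wh}_i(K))=S^3_{1/(2i)}(\tilde K). \tag{3}$$
As in [DMT], the sign of the clasp is the one that makes this coefficient positive. The two lifts of $\tau$ to (3) agree with $\sigma$ and $\rho$ off the surgery torus, and we give them the same names.

The next lemma is known (see [GHKP, Proposition 2.1]).

**Lemma 3.** *If $K$ is slice, then $\mathrm{Wh}_i(K)$ is ℤ-slice.*

*Proof.* Let $D\times D^2$ be a neighbourhood of a slice disk $D$. The knot $\mathrm{Wh}_i(K)\subset\partial D\times D^2$ is unknotted in the sphere $\partial(D\times D^2)$. It therefore bounds a disk $\Delta\subset D\times D^2$ whose complement there has group $\mathbb Z$.

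The meridian of $D$ is trivial in this group, because the pattern has winding number zero. It also normally generates the group of the exterior of $D$. Van Kampen's theorem gives $\pi_1(B^4\setminus\Delta)=\mathbb Z$. ∎

## 4. The stevedore knot

Realize the Borromean rings as three ellipses:
$$A:\ x^2+4y^2=4,\ z=0;\qquad B:\ z^2+4x^2=4,\ y=0;\qquad C:\ y^2+4z^2=4,\ x=0.$$
The rotation $(x,y,z)\mapsto(x,-y,-z)$ maps each component to itself. It reverses the orientations of $A$ and $B$ and preserves that of $C$.

Any two components form an unlink. Surgery on two of them with coefficients $1/m,1/n$ therefore gives $S^3$, and it turns the third into a double twist knot. We need two standard cases (see [Ro]):

- coefficients $1,1$ give the right-handed trefoil;
- coefficients $\frac12,-1$ give the stevedore knot ($6_1$ or its mirror), which is slice.

Let $J$ be the stevedore knot obtained from $A$ by $\frac12$-surgery on $B$ and $(-1)$-surgery on $C$. The rotation induces a strong inversion $\tau$ of $J$. Put
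$$P=\mathrm{Wh}_1(J),\qquad Y=\Sigma_2(P).$$

**Proposition 4.** *The relation $(Y,\rho)\preceq(Y,\sigma)$ does not hold.*

*Proof.* Carry out the construction of §3 at a fixed point on $A$, with $\delta$ disjoint from $B\cup C$. The preimage of $\alpha\cup B\cup C$ is a link
$$\Lambda=\tilde A\cup B_1\cup C_1\cup B_2\cup C_2,$$
the connected sum of two copies of the Borromean rings along $A$. Its linking numbers vanish. The lift $\sigma$ reverses $\tilde A,B_1,B_2$ and preserves the oriented curves $C_1,C_2$. The lift $\rho$ exchanges the subscripts.

List surgery entries in the order above. By (3),
$$Y=Y(2;\,2,-1;\,2,-1).$$

Deleting $C_1$ and $C_2$ from $\Lambda$ leaves an unlink, so $Y(2;2,0;2,0)=S^3$. Lemma 2(b), applied to $C_1$ and $C_2$, gives
$$(S^3,\rho)\preceq(Y,\rho). \tag{4}$$

Next apply Lemma 2(a) once to $\tilde A$, once to $B_1$, and twice to $B_2$. This gives
$$(Y,\sigma)\preceq\big(Y(1;\,1,-1;\,0,-1),\sigma\big).$$
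Deleting $B_2$ from $\Lambda$ leaves the Borromean rings $\tilde A\cup B_1\cup C_1$ and a split unknot $C_2$. So $Y(1;1,0;0,-1)$ is $S^3$, and in it $C_1$ is the right-handed trefoil. Hence $Y(1;1,-1;0,-1)=\Sigma(2,3,7)$.

The mapping class group of the trefoil exterior is $\mathbb Z/2$, generated by the inversion of the knot [Sch, Wa]. Since $\sigma$ preserves the orientation of $C_1$, it is isotopic to the identity on this exterior, and hence on the surgered manifold. Therefore
$$(Y,\sigma)\preceq(\Sigma(2,3,7),\mathrm{id}). \tag{5}$$

If $(Y,\rho)\preceq(Y,\sigma)$, then (4) and (5) contradict Lemma 1. ∎

## 5. Proof of Theorem A

**The knot.** Choose coordinates as in (2) at a fixed point of $\tau$ on $P$, and remove a small round ball. Glue what remains of $(S^3,P)$ to its mirror image by the half turn
$$R(w,z)=(-w,z)$$
of the boundary sphere. Call the result $(S^3,L)$. Since $R$ commutes with $\tau$, the involutions on the two halves combine to a strong inversion $\tau$ of $L$.

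The map $R$ is isotopic to the identity through rotations about the knot, so $L=P\#-P$ as an ordinary knot. By Lemma 3, $P$ bounds a ℤ-disk. The boundary sum of this disk with its mirror image is a ℤ-disk for $L$.

**Its branched cover.** The cover $Y$ has local coordinates $(u,z)$ with $w=u^2$. In some order, the lifts $\sigma$ and $\rho$ are
$$(u,z)\mapsto(\bar u,-z)\qquad\text{and}\qquad(u,z)\mapsto(-\bar u,-z).$$
The half turn $R$ lifts to the quarter turn $(u,z)\mapsto(\sqrt{-1}\,u,z)$, which conjugates each of these maps to the other. Consequently $\Sigma_2(L)=Y\#-Y$, and the two lifts of $\tau$ are
$$\sigma\#\rho\qquad\text{and}\qquad\rho\#\sigma. \tag{6}$$

**An isotopy extends both lifts.** Let $D$ be any slice disk for $L$. Let $(V,F)$ be either $(B^4\#n\mathbb{CP}^2,D)$ or $(B^4,D\#n\mathbb{RP}^2)$, and let $(V,F')$ be the same stabilization of $\hat\tau D$. Connected sums are well defined up to diffeomorphism rel boundary, so $\hat\tau$ induces a diffeomorphism $(V,F)\to(V,F')$ extending $\tau$.

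Suppose that $F'$ is isotopic to $F$ rel boundary. Composing with the end of an ambient isotopy gives a diffeomorphism $h$ of $(V,F)$ extending $\tau$. We may take $h$ to be orthogonal on a tubular neighbourhood of $F$.

Since $H^1(V\setminus F;\mathbb Z/2)=\mathbb Z/2$, the map $h$ has two lifts to the branched double cover $X$ of $(V,F)$. Thus **both** maps in (6) extend over $X$.

The double cover $W$ of $B^4$ branched over $D$ is a $\mathbb Z/2$-homology ball [CG]. The double cover of $S^4$ branched over a standard $\pm\mathbb{RP}^2$ is $\mp\mathbb{CP}^2$ [Ku]. Hence
$$X=W\#k\mathbb{CP}^2,\qquad k=2n\ \text{ or }\ k=-n.$$

**The contradiction.** Attach a 3-handle to $X$ along the summing sphere of $Y\#-Y$. The maps (6) are linear on this sphere, so they extend over the handle. We obtain
$$X'=W'\#k\mathbb{CP}^2,$$
where $W'$ is a $\mathbb Z/2$-homology cobordism from $Y$ to $Y$. It carries two diffeomorphisms, restricting to $(\sigma,\rho)$ and $(\rho,\sigma)$ on the two ends.

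Reversing the orientation of $X'$ exchanges the incoming and outgoing ends and changes the sign of $k$. So we may assume $k\le0$. One of the two diffeomorphisms, say $f$, restricts to $\rho$ on the incoming end and to $\sigma$ on the outgoing end.

Let $e_1,\dots,e_{|k|}$ be the standard basis of $Q(X')$, and put $c=\sum e_j$. The isometry $f^*$ is a signed permutation, so $f^*c=\sum\pm e_j$. Complex conjugation in the $j$-th summand, isotoped to fix the summing ball, gives a diffeomorphism of $X'$ rel boundary that negates $e_j$ alone. After composing $f$ with some of these, we have $f^*c=-c$.

Thus $(Y,\rho)\preceq(Y,\sigma)$, contradicting Proposition 4. This proves parts 1 and 2.

Finally, if $D$ is a ℤ-disk, then $D$ and $\hat\tau D$ are topologically isotopic rel boundary [CP]. They remain so after stabilization, which can be performed in a boundary collar fixed by the isotopy. ∎

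## 6. The instanton criterion

The next statement is phrased in terms of the instanton invariant $r_s$ of [DMT], so its proof must use that definition. The proof in [DMT] passes through their equivariant connected sum theorem. We replace that step by the 3-handle used above.

**Theorem B** ([DMT, Theorem 1.1]). *Let $(K,\tau)$ be a strongly invertible slice knot with $r_{-1/8}(K,\tau)<\infty$ and $r_0(-K,-\tau)=\infty$. Then, for every $i\geq1$, no symmetric pair of slice disks for $\mathrm{Wh}_i(K)$ is isotopic rel boundary. In particular, $\mathrm{Wh}_i(K)$ bounds an exotic pair of disks.*

We recall the theory of Daemi and Scaduto, which involves no knot symmetries ([DS1], [DS2, §2]; see also [DISST, §5]). A knot $K$ has a complex over $\mathbb F_2[T^{\pm1}]$, denoted $\underline C(K)$ in [DMT]. It is filtered by the Chern–Simons functional and has a reducible generator $\theta$ in degree and level zero.

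For generic $r<0<t$, let $I^{[r,t]}(K)$ be the degree-zero homology of the subquotient between levels $r$ and $t$. Each class has a well-defined $\theta$-coefficient. We need only the following cobordism maps.

> **(DS)** Let $(X,S)$ be a cobordism from $(S^3,K_0)$ to $(S^3,K_1)$, where $b_1(X)=b^+(X)=0$, $S$ is an annulus, and the knots have equal signature. Put
> $$\kappa=\min_{z\in H^2(X;\mathbb Z)}-\big(z+\tfrac14[S]\big)^2,\qquad \eta=\sum_{z\text{ minimizing}}T^{2z\cdot S}.$$
> Suppose that $\eta\ne0$ and $8\kappa+\frac12S\cdot S=0$; the latter says that the minimal reducibles have index $-1$. Then, for generic $r<-2\kappa$ and $t>0$, there is a map
> $$I^{[r,t]}(K_0)\to I^{[r+2\kappa,\,t+2\kappa]}(K_1)$$
> that multiplies $\theta$-coefficients by $\eta$. These maps respect composition and depend only on the diffeomorphism type of $(X,S)$ rel boundary. They do not depend on the orientations of the knots and the surface.

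A strong inversion acts on $I^{[r,t]}(K)$ through its mapping cylinder. By definition [DMT, §6], $r_s(K,\tau)=\infty$ means that $I^{[r,t]}(K)$ contains a $\tau$-invariant class with unit $\theta$-coefficient, for all generic $r<0$ and $t>-s$.

*Proof of Theorem B.* Suppose that some symmetric pair is isotopic. As in §5, the lift $\sigma$ on $S^3_{1/(2i)}(\tilde K)$ then extends over a $\mathbb Z/2$-homology ball.

Attach the handle of Lemma 2(a) $2i$ times, lowering the entry of $\tilde K$ to zero. This gives a negative definite manifold with boundary $S^3$, with $H_1(\,\cdot\,;\mathbb Z/2)=0$, and with a diffeomorphism extending $\sigma$. The cocore of the last handle is an invariant disk of self-intersection $-1$ bounded by $\tilde K$.

The preimage of $\delta$ is a sphere exhibiting $(\tilde K,\sigma)$ as an equivariant sum of two copies of $(K,\tau)$. Attach a 3-handle $B^3\times[0,1]$ along it, and add the band $(\text{diameter})\times[0,1]$ to the disk. We obtain a cobordism $(X,S)$ from $(S^3,-K)$ to $(S^3,K)$, where $S$ is an annulus with $S\cdot S=-1$. The pair $(X,S)$ carries a diffeomorphism extending $-\tau$ and $\tau$.

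The class $[S]$ spans a $\langle-1\rangle$ summand of $Q(X)$. So $\kappa=\frac1{16}$, and the minimizing classes are exactly the torsion classes. Their number is odd, so $\eta=1$. Both knots are slice and have signature zero. Hence (DS) gives maps
$$I^{[r,t]}(-K)\to I^{[r+1/8,\,t+1/8]}(K)$$
that preserve $\theta$-coefficients.

These maps intertwine the involutions. Indeed, the diffeomorphism of $(X,S)$ identifies, rel boundary, its composites with the two mapping cylinders. Therefore $r_0(-K,-\tau)=\infty$ forces $r_{-1/8}(K,\tau)=\infty$, a contradiction.

The last assertion follows from Lemma 3 and [CP]. ∎

## 7. Nonstandard stabilizations

This section uses one more result, the generalized blow-up formula. Let $Z_0$ and $\mathfrak s$ be as in §2. Let $N$ be closed and negative definite with $b_1(N)=0$, and let $c_1(\mathfrak t)^2=-b_2(N)$. Then
$$SW^+_{Z_0\#N}(\mathfrak s\#\mathfrak t)=SW^+_{Z_0}(\mathfrak s). \tag{7}$$
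This follows from Bauer's connected sum theorem [Ba]. For a statement with chambers, take the base to be a point in [To, Theorem 1.2].

**Theorem C.** *For the knot $L$ of §5, every symmetric pair of slice disks remains non-isotopic rel boundary after either of the following:*

1. *summing $B^4$ with any closed definite 4-manifold $M$ with $H_1(M;\mathbb Z/2)=0$;*
2. *summing both disks with any finite collection of projective planes in $S^4$ of the same sign.*

This implies [DMT, Theorem 1.5], and it does not need that theorem's hypotheses on the fundamental groups of $M$, of the disk complements, or of the plane complements.

*Proof.* Follow §5. Now $X'=W'\#N$, where $N$ is $M\#M$ or the sum of the branched double covers of the planes. Each of these covers has $H_1(\,\cdot\,;\mathbb Z/2)=0$ and $b_2=1$, and its signature is minus half the normal Euler number [Ma]. So $N$ is definite with $H_1(N;\mathbb Z/2)=0$. As before, we may assume that $N$ is negative definite and that $X'$ carries a diffeomorphism from $\rho$ to $\sigma$.

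Glue on the cobordisms (4) and (5), and close up as in Lemma 1. This gives $Z=Z_0\#N$ with a diffeomorphism $f$ preserving $Q(N)$ and each component of the positive cone. It negates a characteristic class $c_0\in Q(Z_0)$ of square $\operatorname{sign}(Z_0)+8$.

By Donaldson's diagonalization theorem, there is a characteristic class $c_N\in Q(N)$ of square $-b_2(N)$. The class $f^*c_N$ has the same properties. Since $|H_1(N;\mathbb Z)|$ is odd, (7) gives
$$\nu_{Z_0}(c_0)=\nu_Z(c_0+c_N)=\nu_Z(-c_0+f^*c_N)=\nu_{Z_0}(-c_0),$$
contradicting (1). ∎
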